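\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}
\theoremstyle{remark}
\newtheorem{Eg}[subsubsection]{Example}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Xb}{\overline{X}}
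\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\grad}{\operatorname{grad}}

\title{Weissauer's vanishing theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which weights support a nonzero vector-valued Siegel modular form in characteristic $p$, when $p$ exceeds an explicit bound that depends on the weight but not on the genus or the level. They are exactly the weights allowed by Weissauer's vanishing theorem over $\C$, that is, the lowest weights of unitary representations. We prove the corresponding vanishing theorem for Shimura varieties attached to Hermitian spaces that are indefinite at one place, and deduce restrictions on the degrees of global differential forms modulo $p$. The proof replaces the Petersson product by multiplication with gradients of theta functions. We also construct counterexamples at small primes.
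\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A basic question about a Shimura variety is which automorphic vector bundles on it have sections. For modular curves the answer is that the weight must be nonnegative, and the same degree argument proves this in every characteristic. In higher rank the answer is more delicate. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_g)\in\Z^g$ be a weight for Siegel modular forms of genus $g\ge2$, and put
\[
k=\lambda_g,\qquad c_j=\#\{i:\lambda_i\ge k+j\}\quad(j\ge1).
\]
Weissauer \cite{Wei83} proved that a nonzero holomorphic form of weight $\lambda$ can only exist if
\begin{equation}\label{eq:unitary}
c_1+c_2\le 2k .
\end{equation}
This is the condition for the irreducible lowest weight module of $\Sp_{2g}(\mathbb{R})$ attached to $\lambda$ to be unitarizable, see \cite{KV78}, \cite{EHW83}. It ultimately reflects the positivity of the Petersson product.

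In characteristic $p$ there is no Petersson product, and modular forms need not lift to characteristic zero. For a fixed genus, level and weight, Weissauer's theorem persists modulo all but finitely many primes by semicontinuity. However, this gives no control on the exceptional primes as the level grows. The problem of describing the weights of nonzero automorphic forms over $\overline{\F}_p$ is raised by Goldring and Koskivirta in the introduction of \cite{GK22a}, and work on it has focused on the saturated cone that these weights generate. The inequality \eqref{eq:unitary} cannot be seen on that cone, since every weight with $k\ge1$ has a multiple that satisfies it.

Our main result, Theorem \ref{Thm:A}, solves the unsaturated problem for Siegel modular forms of arbitrary prime-to-$p$ level whose weight is small with respect to $p$: the answer is again \eqref{eq:unitary}. Theorem \ref{Thm:B} is the analogous vanishing theorem for unitary groups, and Theorem \ref{Thm:C} shows that a restriction on $p$ is needed.

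\subsection{Main results}
Let $p$ be an odd prime and let $\F=\overline{\F}_p$. For $N\ge3$ prime to $p$, let $X_{g,N}$ be the moduli space over $W=W(\F)$ of principally polarized abelian varieties of dimension $g$ with a symplectic level $N$ structure. Let $\E$ be the Hodge bundle and $\omega=\det\E$. Given $\lambda$ as above, let $\alpha=(\lambda_1-k,\dots,\lambda_g-k)$, a partition whose columns have lengths $c_1,c_2,\dots$. Writing $S_\alpha$ for the Schur functor, we set
\[
M_\lambda(N,R)=H^0(X_{g,N,R},\,S_\alpha\E\otimes\omega^{k})
\]
for a $W$-algebra $R$. We fix an embedding $W\to\C$.

\begin{mainThm}\label{Thm:A}
Let $g\ge2$ and suppose that
\begin{equation}\label{eq:bound}
p>\binom{c_1+2}{2}+\sum_{j\ge3}c_j .
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item $M_\lambda(N,\F)\ne0$ for some $N$ prime to $p$.
\item $M_\lambda(N,\C)\ne0$ for some $N$ prime to $p$.
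\item $c_1+c_2\le2k$.
\end{enumerate}
\end{mainThm}

The new implication is (1)$\Rightarrow$(3). Its proof does not use Weissauer's theorem, and recovers that theorem when $p$ is taken large. Note that \eqref{eq:bound} involves neither $N$ nor $g$, so $p$ may be much smaller than the dimension of $X_{g,N}$.

We deduce the characteristic $p$ version of Weissauer's description \cite{Wei83} of the possible degrees of holomorphic differential forms.

\begin{Cor}\label{Cor:SiegelForms}
Let $g\ge2$, $i\ge1$ and $p>i(i+5)/2$. Then $H^0(X_{g,N,\F},\Omega^i)$ is nonzero for some $N$ prime to $p$ if and only if $i=rg-r(r-1)/2$ with $1\le r\le g$. In particular, it vanishes for all $N$ if $i<g$.
\end{Cor}

\begin{Eg}
Let $g\ge2$ and $N$ be arbitrary. If $p\ge5$, then $\E$ and $\Omega^1$ have no nonzero sections on $X_{g,N,\F}$. If $c<g$ and $p>\binom{c+2}{2}$, then $\bigwedge^c\E\otimes\omega^k$ has none when $2k<c$.
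\end{Eg}

\begin{Rem}\label{Rem:LanSuh}
The closest earlier result is the vanishing theorem of Lan and Suh \cite[Corollary 7.24]{LS13}, which builds on work of Deligne--Illusie \cite{DI87} and Illusie \cite{Ill90}. In cohomological degree zero it applies when $p>\dim X_{g,N,\F}$ and a positive parallel shift of $\lambda$ occurs below the top degree in the BGG complex of a $p$-small coefficient system. This requires an integer $n\ge1$ with $k+n<g$ such that the numbers $|\lambda_j+n-j|$ are distinct and nonzero. For fixed $\alpha$ and $k\ge0$, there is no such $n$ once $g$ is large. For the weight of $\Omega^1$ there is none when $g\ge3$. Their decomposition theorem is nevertheless an essential input for us, see \S\ref{Sec:Vanishing}.
\end{Rem}

\begin{Rem}
Vanishing outside explicit cones of weights is studied in \cite{GK22a}, \cite{Kos23} and \cite{Kos24}. In \cite{GK22b}, Goldring and Koskivirta use characteristic $p$ methods to prove the Griffiths--Schmid conditions in characteristic zero, which in our notation say that $k\ge0$. Alexandre \cite{Ale25} obtains vanishing theorems for $p>g^2$ from positivity on flag bundles. These works also treat weights that are large with respect to $p$, about which Theorem \ref{Thm:A} says nothing. In a different direction, B\"ocherer and Kikuta \cite{BK26} prove a congruence for $k$ when a vector-valued form is singular modulo $p$.
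\end{Rem}

\subsubsection{}\label{sss:unitary}
Let $K$ be a CM field in which $p$ is unramified. Consider a Hermitian space over $K$, with a lattice that is self-dual at $p$, which has signature $(a,b)$ at one infinite place and is definite at the others. We assume $ab\ge2$. Let $X$ be a connected component of the associated PEL moduli space over $W$, with principal level $N\ge3$ prime to $p$. It is proper if $[K:\Q]>2$. The two embeddings of $K$ above the indefinite place cut out direct summands $\E^+$ and $\E^-$ of the Hodge bundle, of ranks $a$ and $b$.

\begin{mainThm}\label{Thm:B}
Let $\alpha$ and $\beta$ be partitions with exactly $s<a$ and $t<b$ nonzero parts respectively, and suppose that $p>ab+|\alpha|+|\beta|-s-t$. Let $k_+,k_-\in\Z$. If
\[
H^0\bigl(X_\F,\;S_\alpha\E^+\otimes S_\beta\E^-\otimes(\det\E^+)^{k_+}\otimes(\det\E^-)^{k_-}\bigr)\ne0,
\]
then $s+t\le k_++k_-$.
\end{mainThm}

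This is the unitarity condition of \cite{KV78}, \cite{EHW83} for $\operatorname{U}(a,b)$. We do not assume that $p$ splits in $K$. Our argument does not give the sharp inequality for unitary groups of noncommutative division algebras.

\begin{Cor}\label{Cor:UnitaryForms}
If $p>ab+2i$ and $H^0(X_\F,\Omega^i)\ne0$, then $i=ab-xy$ for some $0\le x\le a$ and $0\le y\le b$. In particular, $i=0$ or $i\ge\min(a,b)$.
\end{Cor}

\subsubsection{}
It is well known that \eqref{eq:unitary} can fail in characteristic $p$ when $\alpha$ has a row of length about $p$, see Example \ref{Eg:Hasse}. We show that it can also fail when all rows have length at most two.

\begin{mainThm}\label{Thm:C}
Let $g\ge p+2$, and let $\lambda$ be the weight whose first $p+1$ entries are $p+2$ and whose other entries are $p$. Then $c_1+c_2=2k+2$, but $M_\lambda(N,\F)\ne0$ when $N$ is a sufficiently large power of $2$.
\end{mainThm}

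\subsection{Sketch of proof}

\subsubsection{}
The gradient at the origin of an odd theta function is a section of $\E\otimes\omega^{1/2}$. Salvati Manni \cite{SM87} multiplied $2(g-1)$ such gradients to construct differential forms of degree $d-1$, where $d=g(g+1)/2$; see also \cite{DFGPS}. Multiplying by one gradient adds a box to the Young diagram of a weight and raises $k$ by $\frac12$. If the box lies in one of the first two columns, then the difference $c_1+c_2-2k$ is unchanged.

Suppose that $f$ is a nonzero form for which this difference is positive. We fill up the first two columns of its diagram using gradients. The gradients generate $\E\otimes\omega^{1/2}$ also in characteristic $p$, so the product can be chosen nonzero. It is a $(d-1)$-form, with coefficients accounting for the remaining columns, twisted by $\omega^{k-(c_1+c_2)/2}$. The exponent is negative, and a vanishing theorem of Kodaira--Akizuki--Nakano type rules out such a section. The proof of Theorem \ref{Thm:B} is the same, except that we fill the first columns of $\alpha$ and $\beta$.

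\subsubsection{}
The vanishing theorem requires $p>d$. To remove the dependence on the genus, we first restrict a suitable Hecke translate of $f$ to a Siegel modular variety of genus $c_1+1$. This uses Chai's theorem on ordinary Hecke orbits.

\subsection{Outline}
In \S\ref{Sec:Prelim} we recall the facts about Schur functors and toroidal compactifications that we need. In \S\ref{Sec:Theta} we construct theta gradients over $W$, and in \S\ref{Sec:Vanishing} we treat forms of degree $d-1$. Theorem \ref{Thm:A} and its corollary are proved in \S\ref{Sec:Siegel}, Theorem \ref{Thm:B} and its corollary in \S\ref{Sec:Unitary}, and Theorem \ref{Thm:C} in \S\ref{Sec:Small}.

\subsection{Notation and conventions}
The prime $p$ is odd throughout, and all levels are prime to $p$. We fix a compatible system of prime-to-$p$ roots of unity in $W$. The Schur functor $S_\alpha V$ is the usual quotient of the tensor product of the exterior powers of $V$ indexed by the columns of $\alpha$, so that $S_{(n)}=\Sym^n$. It commutes with base change. We write $|\alpha|$ for the number of boxes of $\alpha$, and $(n^r)$ for the partition with $r$ rows of length $n$. Numerical equivalence of line bundles is denoted by $\equiv$ and written additively.

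\section{Preliminaries}\label{Sec:Prelim}
In this section we collect standard results on representations and on compactifications.

\subsection{Some representation theory}

\subsubsection{}\label{sss:reps}
Let $V$ be a finite-dimensional vector space over $\F$. Polynomial representations of $\GL(V)$ of degree less than $p$ are semisimple. The simple ones are the $S_\alpha V$ with at most $\dim V$ rows, and they have the same characters as in characteristic zero, see \cite{Gre80}. The same holds for a product of two general linear groups if both degrees are less than $p$. We will use two consequences for $|\alpha|<p$.
\begin{enumerate}
\item The Weyl module of highest weight $\alpha$ is simple. Hence, in any rational representation, an eigenvector of weight $\alpha$ for the upper triangular subgroup generates a copy of $S_\alpha V$, see \cite[II.2.13]{Jan03}.
\item The weight $\alpha$ is $p$-restricted. Hence $S_\alpha(\F^g)$ is irreducible under $\GL_g(\F_p)$, by Steinberg's restriction theorem \cite{Ste63}.
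\end{enumerate}

\begin{Lem}\label{Lem:Pieri}
Let $\alpha'$ be a partition obtained by adding one box to $\alpha$. Suppose that $\alpha'$ has at most $\dim V$ rows and that $|\alpha'|<p$. Then there is a $\GL(V)$-equivariant injection $S_\alpha V\to\Hom(V,S_{\alpha'}V)$.
\end{Lem}

\begin{proof}
By Pieri's rule and semisimplicity, $S_{\alpha'}V$ is a quotient of $S_\alpha V\otimes V$. The adjoint map is nonzero, hence injective because $S_\alpha V$ is simple.
\end{proof}

\subsection{Toroidal compactifications}

\subsubsection{}\label{sss:toroidal}
Let $X$ be either $X_{g,N}$ with $g\ge2$ (the \emph{Siegel case}) or as in \S\ref{sss:unitary} (the \emph{unitary case}). Let $d$ be its relative dimension and $A\to X$ the universal abelian scheme. By a \emph{compactification} we mean a smooth projective toroidal compactification $\Xb$ over $W$ whose boundary $D$ is a relative simple normal crossings divisor. Its special fiber $Y=\Xb_\F$ is integral and contains $X_\F$ as a dense open subset. We use the following results of \cite{FC90}, \cite{Lan13} and \cite{Lan12}.
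\begin{enumerate}
\item The scheme $A$ extends to a semi-abelian scheme over $\Xb$, which extends $\E$ and $\omega$. The line bundle $\omega$ is nef on $Y$, and there is an effective divisor $D'$ supported on $D$ such that $\omega^n(-D')$ is ample for all large $n$.
\item The bundle $H^1_{\mathrm{dR}}(A/X)$ has a canonical extension $\cH$, on which the Gauss--Manin connection has logarithmic poles and nilpotent residues. The Hodge filtration extends to an exact sequence $0\to\E\to\cH\to\E^\vee\to0$.
\item The Kodaira--Spencer map identifies $\cT=\Omega^1(\log D)^\vee$ with a bundle of maps $\E\to\E^\vee$, or equivalently of bilinear forms on $\E$. In the Siegel case these are all the symmetric forms, so that $\Omega^1(\log D)\cong\Sym^2\E$. In the unitary case they are the symmetric forms induced by pairings between $\E^+$ and $\E^-$, so that $\Omega^1(\log D)\cong\E^+\otimes\E^-$.
\end{enumerate}
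We also use Koecher's principle \cite[Theorem 2.3]{Lan16}: every section over $X_\F$ of an automorphic vector bundle extends to a section of its canonical extension over $Y$. The same holds over $\C$.

\begin{Lem}\label{Lem:Numerical}
In the unitary case, $\det\E^+\equiv\det\E^-\equiv\frac12\omega$ on $Y$.
\end{Lem}

\begin{proof}
Decompose $\cH=\bigoplus\cH_\sigma$ according to the embeddings $\sigma$ of $K$. Each $\det\cH_\sigma$ has a connection with zero residues, so it is numerically trivial on the generic fiber. It is then numerically trivial on $Y$, because $\operatorname{Pic}^\tau$ is open and closed in the Picard scheme \cite[\S9.6]{Kle05}. At the indefinite place, $\det\cH_\sigma$ is $\det\E^+\otimes(\det\E^-)^{-1}$ or its inverse. At the other places $\E\cap\cH_\sigma$ is $0$ or $\cH_\sigma$, so that $\omega\equiv\det\E^++\det\E^-$.
\end{proof}

\section{Gradients of theta functions}\label{Sec:Theta}
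In this section we show that theta gradients generate $\E\otimes\omega^{1/2}$ over $W$, and we use them to add boxes to weights. The first step is an integral form of classical facts about theta functions.

\subsection{Statement}

\begin{Prop}\label{Prop:Theta}
There is an integer $N_1$ prime to $p$, which is a power of $2$ in the Siegel case, with the following property. If $N_1\mid N$, then every compactification $\Xb$ carries a line bundle $\Theta$ such that $\Theta^2\cong\omega$ and such that the global sections of $\Theta$ and of $\E\otimes\Theta$ on $\Xb$ generate these bundles over $X$.
\end{Prop}

\subsection{The Siegel case}

\subsubsection{}\label{sss:classical}
For $\varepsilon\in\Z^g/4\Z^g$, $\tau$ in the Siegel upper half-space $\HH_g$, and $z\in\C^g$, put
\[
\vartheta_\varepsilon(\tau,z)=\sum_{x\in\Z^g+\varepsilon/4}\exp\bigl(4\pi i\,{}^tx\tau x+8\pi i\,{}^txz\bigr).
\]
Let $\mathsf{T}$ be the complex span of these functions. We recall what the theta transformation formula gives, see \cite{Igu72}. For $\vartheta\in\mathsf{T}$, an element of $\Sp_{2g}(\Z)$ carries the pair $(\vartheta(\tau,0),d_z\vartheta(\tau,0))$ to the corresponding pair for another element of $\mathsf{T}$. Here the two entries are transformed with the automorphy factors of $\omega^{1/2}$ and $\E\otimes\omega^{1/2}$ respectively. Moreover, there is a power $N_0\ge8$ of $2$ such that every product $\vartheta(\tau,0)\vartheta'(\tau,0)$ with $\vartheta,\vartheta'\in\mathsf{T}$ is a modular form of weight one and level $N_0$. Finally, the elements of $\mathsf{T}$ are visibly invariant under $\tau\mapsto\tau+8B$ for integral symmetric $B$.

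\begin{proof}[Proof of Proposition \ref{Prop:Theta} in the Siegel case]
We take $N_1=N_0$. Let $\pi\colon A\to X$ be the structure map, $\phi$ the polarization and $\mathcal{P}$ the Poincar\'e bundle. The line bundle $\cQ=(1,\phi)^*\mathcal{P}^{2}$ is symmetric and rigidified along the zero section. It induces $4\phi$, so it is relatively very ample. Therefore $\pi_*\cQ$ surjects onto the bundle of $1$-jets of $\cQ$ along the zero section. Since $2$ is invertible, the action of $[-1]$ splits this bundle as $\cO\oplus\E$.

As $8\mid N$, the level structure gives a theta structure on $\cQ$. This yields an isomorphism $\pi_*\cQ\cong\mathsf{S}\otimes_W\cN$, where $\mathsf{S}$ is the Schr\"odinger representation, free of rank $4^g$ over $W$, and $\cN$ is a line bundle on $X$, see \cite[\S\S2, 6]{Mum}. Thus each $v\in\mathsf{S}$ gives sections
\[
\val(v)\in H^0(X,\cN^{-1}),\qquad \grad(v)\in H^0(X,\E\otimes\cN^{-1}),
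\]
and these generate the two bundles as $v$ varies. By Schur's lemma, the above isomorphism becomes the classical one over $\HH_g$ after a suitable trivialization of $\cN$. In this trivialization, $\val(v)=\vartheta_v(\tau,0)$ and $\grad(v)=d_z\vartheta_v(\tau,0)$ for some $\vartheta_v\in\mathsf{T}$.

Fix $v_0$ with $\val(v_0)\ne0$. Let $D_i$ be an irreducible component of $D$. It is smooth and proper over $W$, so $D_{i,\C}$ is irreducible. After translation by an element of $\Sp_{2g}(\Z)$, a neighborhood of a general point of $D_{i,\C}$ is an open subset of a partial compactification of $U\backslash\HH_g$. Here $U$ is a group of translations by multiples of $N$, and $\E$ is trivialized on this neighborhood by $dz_1,\dots,dz_g$. For $\vartheta\in\mathsf{T}$, the function $\vartheta(\tau,0)$ and the coordinates of $d_z\vartheta(\tau,0)$ are $U$-invariant and have Fourier expansions supported on positive semidefinite matrices. They therefore extend holomorphically across the boundary. By \S\ref{sss:classical}, it follows that the section $\vartheta_{v_0}(\tau,0)^2$ of $\omega$ vanishes to an even order $2n_i$ along $D_i$. It also follows that the rational sections $\val(v)/\val(v_0)$ of $\cO$ and $\grad(v)/\val(v_0)$ of $\E$ have poles of order at most $n_i$ along $D_i$.

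Let $Z$ be the sum of $\sum n_iD_i$ and the closure of the divisor of $\val(v_0)$, and put $\Theta=\cO(Z)$. Then $\Theta|_X\cong\cN^{-1}$. The sections $\val(v)$ and $\grad(v)$ extend to sections of $\Theta$ and $\E\otimes\Theta$, because they do so in codimension one. The divisor of $\vartheta_{v_0}(\tau,0)^2$ on $\Xb_\C$ is $2Z_\C$. Hence $\Theta^2\otimes\omega^{-1}$ is trivial over $\C$, and so over $W[1/p]$ by properness. It is then trivial on $\Xb$, since the special fiber is an irreducible principal divisor.
\end{proof}

\subsection{The unitary case}

\begin{proof}[Proof of Proposition \ref{Prop:Theta} in the unitary case]
Let $g$ be the dimension of $A$ and let $\delta$ be the degree of its polarization, which is prime to $p$. We take $N_1=\delta N_0$. The kernel of the polarization is then constant. The quotient $A'$ of $A$ by a maximal isotropic subgroup of this kernel is principally polarized, and $A'[N_0]$ is constant. We obtain a morphism $X\to X_{g,N_0}$.

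By properness, this extends to a morphism $\iota\colon U\to\Xb_{g,N_0}$ on an open subset $X\subset U\subset\Xb$ whose complement has codimension at least two. Homomorphisms of semi-abelian schemes extend from dense open subsets of a normal base \cite[I.2.7]{FC90}. Applying this to the prime-to-$p$ isogeny $A\to A'$ and to an isogeny in the other direction, we find that $\iota^*\E\cong\E|_U$. Since $\Xb$ is regular, $\iota^*\Theta$ extends to a line bundle on $\Xb$, whose square is $\omega$. The pullbacks of the sections constructed in the Siegel case also extend to $\Xb$, and they generate over $X$.
\end{proof}

\subsection{Adding a box}

\begin{Cor}\label{Cor:Box}
Suppose that $N_1\mid N$. Let $\E'$ be a direct summand of $\E$ and let $\cV$ be a vector bundle on $Y$. Let $\alpha'$ be a partition obtained by adding $n$ boxes to $\alpha$, with at most $\operatorname{rank}\E'$ rows and $|\alpha'|<p$. Then
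\[
H^0(Y,S_\alpha\E'\otimes\cV)\ne0\quad\Longrightarrow\quad H^0(Y,S_{\alpha'}\E'\otimes\cV\otimes\Theta^{n})\ne0 .
\]
\end{Cor}

\begin{proof}
By induction we may assume that $n=1$. Let $f$ be a nonzero section of $S_\alpha\E'\otimes\cV$. By Lemma \ref{Lem:Pieri} it defines a nonzero map
\[
\E'\otimes\Theta\longrightarrow S_{\alpha'}\E'\otimes\cV\otimes\Theta .
\]
By Proposition \ref{Prop:Theta}, the source is generated by its global sections over the dense open subset $X_\F$ of $Y$. So one of these sections has nonzero image.
\end{proof}

\section{Forms of degree \texorpdfstring{$d-1$}{d-1}}\label{Sec:Vanishing}
In \S\ref{sub:KAN} we recall the vanishing theorem of Illusie and Lan--Suh. In \S\ref{sub:Kernel} we identify the automorphic bundles to which we will apply it.

\subsection{The vanishing theorem}\label{sub:KAN}

\subsubsection{}
Fix $m\ge0$ and put $\cG=\bigwedge^m(\cH^{\oplus m})$ on $Y$, with its connection and Hodge filtration. By \cite{Lan12}, this is the relative logarithmic de Rham cohomology in degree $m$ of a toroidal compactification of the fiber power $A^m$. We write $\DR(\cG)=\Omega^\bullet_Y(\log D)\otimes\cG$ for the de Rham complex, and $\gr\DR(\cG)$ for the direct sum of its graded pieces for the Hodge filtration. The differential of $\gr\DR(\cG)$ is $\cO_Y$-linear and is induced by the Kodaira--Spencer map. Let $F\colon Y\to Y'$ be the relative Frobenius, where a prime denotes base change by the Frobenius of $\F$.

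\begin{Thm}[{\cite{Ill90}, \cite[\S\S3--4]{LS13}}]\label{Thm:Decomposition}
Suppose that $d+m<p$. For a suitable compactification $\Xb$, there is an isomorphism $F_*\DR(\cG)\simeq(\gr\DR(\cG))'$ in the derived category of $\cO_{Y'}$-modules.
\end{Thm}

Whenever $m$ and the level have been chosen, we take $\Xb$ to be such a compactification.

\subsubsection{}
The bundle $\cT$ acts on $\gr\cH=\E\oplus\E^\vee$ through the maps $\E\to\E^\vee$ of \S\ref{sss:toroidal}, and on tensor powers of $\gr\cH$ by derivations. We define
\[
\cK_m=\Omega^d_Y(\log D)\otimes\ker\bigl(\cT\otimes\E^{\otimes m}\longrightarrow(\gr\cH)^{\otimes m}\bigr).
\]
The next result is a case of the vanishing theorem in \cite[\S3]{LS13}. We need it for odd powers of $\Theta$, which are not automorphic line bundles in the usual sense, so we recall how it follows from Theorem \ref{Thm:Decomposition}. The argument goes back to Raynaud, see \cite{DI87}, and to Esnault--Viehweg \cite{EV92}.

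\begin{Prop}\label{Prop:KAN}
Suppose that $d+m<p$. If $L$ is a line bundle on $Y$ with $L\equiv c\,\omega$ for a rational number $c>0$, then $H^0(Y,\cK_m\otimes L^{-1})=0$.
\end{Prop}

\begin{proof}
For a line bundle $M$ on $Y$, let $e(M)$ be the dimension of the hypercohomology group $H^{d-1}(Y,\gr\DR(\cG)\otimes M)$. Let $B$ be a divisor supported on $D$ with multiplicities between $0$ and $p-1$. We claim that
\begin{equation}\label{eq:step}
e(M)\le e(M^p(B)).
\end{equation}
Give $M^p=F^*M'$ its canonical connection. By Theorem \ref{Thm:Decomposition} and the projection formula, $e(M)$ is the dimension of $H^{d-1}(Y,\DR(\cG\otimes M^p))$. The residues of $\cG\otimes M^p$ are nilpotent, and the integers $1,\dots,p-1$ are invertible. Hence $\DR(\cG\otimes M^p)\to\DR(\cG\otimes M^p(B))$ is a quasi-isomorphism, by \cite[Lemma 2.10]{EV92}. The spectral sequence for the Hodge filtration of the second complex gives \eqref{eq:step}.

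Let $D'$ be as in \S\ref{sss:toroidal}. Choose $r$ such that $L_1=L^{p^r}(-D')$ is ample and the multiplicities of $D'$ are less than $p^r$. Write these multiplicities in base $p$, and apply \eqref{eq:step} to their digits, starting with the leading one. This gives $e(L^{-1})\le e(L_1^{-1})$. Continuing with $B=0$, we get $e(L^{-1})\le e(L_1^{-p^n})$ for all $n$. For large $n$, the terms of $\gr\DR(\cG)\otimes L_1^{-p^n}$ have no cohomology below degree $d$, by Serre duality and Serre vanishing. So $e(L^{-1})=0$.

Finally, $\cH^{\otimes m}$ is a direct summand of $\cG$, compatibly with the connections and filtrations. Its Hodge filtration ends in degree $m$ with $\E^{\otimes m}$. So the piece of $\gr\DR(\cH^{\otimes m})$ of Hodge degree $m+d-1$ is the two-term complex
\[
\Omega_Y^{d-1}(\log D)\otimes\E^{\otimes m}\longrightarrow\Omega_Y^d(\log D)\otimes\gr^{m-1}(\cH^{\otimes m})
\]
in degrees $d-1$ and $d$. Under $\Omega_Y^{d-1}(\log D)\cong\Omega_Y^d(\log D)\otimes\cT$, its kernel is $\cK_m$. Thus $H^0(Y,\cK_m\otimes L^{-1})$ is a direct summand of a space of dimension $e(L^{-1})=0$.
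\end{proof}

\subsection{Automorphic subbundles}\label{sub:Kernel}

\begin{Lem}\label{Lem:Kernel}
Suppose that $d+m<p$.
\begin{enumerate}
\item In the Siegel case, let $\mu$ be a partition of $m$ with at most $g-1$ rows, and put $\nu=\mu+(2^{g-1})$. Then $|\nu|<p$, and $\cK_m$ contains $S_\nu\E\otimes\omega^{g-1}$.
\item In the unitary case, let $\mu^+$ and $\mu^-$ be partitions with at most $a-1$ and $b-1$ rows such that $|\mu^+|+|\mu^-|=m$. Put $\nu^+=\mu^++(1^{a-1})$ and $\nu^-=\mu^-+(1^{b-1})$. Then $|\nu^\pm|<p$, and $\cK_m$ contains
\[
S_{\nu^+}\E^+\otimes S_{\nu^-}\E^-\otimes(\det\E^+)^{b-1}\otimes(\det\E^-)^{a-1}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We have $|\nu|=m+2(g-1)\le m+d<p$. The map defining $\cK_m$ is associated with a map of representations of $\GL(V)$, where $V$ has basis $e_1,\dots,e_g$ and corresponds to $\E$. Let $v_\mu\in V^{\otimes m}$ be the tensor product of the alternating tensors $e_1\wedge\dots\wedge e_c$, with $c$ running over the column lengths of $\mu$. It is an eigenvector of weight $\mu$ for the upper triangular subgroup, and it does not involve $e_g$.

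The symmetric form $\xi=e_g^*\otimes e_g^*$ is an eigenvector of weight $(0,\dots,0,-2)$ for the same subgroup. As a map $V\to V^\vee$ it kills $e_1,\dots,e_{g-1}$, so it kills $v_\mu$. Thus $\xi\otimes v_\mu$ is an eigenvector of weight $\nu-(2^g)$ in the kernel. By \S\ref{sss:reps} it generates a copy of $S_\nu V\otimes\det^{-2}$. We conclude because $\Omega_Y^d(\log D)\cong\omega^{g+1}$.

(2) The bound on $|\nu^\pm|$ follows from $d=ab$. Let $V^+$ and $V^-$ correspond to $\E^+$ and $\E^-$, with bases $e_1,\dots,e_a$ and $f_1,\dots,f_b$. Let $\xi$ be the symmetric form induced by the pairing $e_a^*\otimes f_b^*$. It kills every basis vector other than $e_a$ and $f_b$. As before, $\xi\otimes v_{\mu^+}\otimes v_{\mu^-}$ lies in the kernel. Under $\GL(V^+)\times\GL(V^-)$ it generates a copy of
\[
(S_{\nu^+}V^+\otimes{\det}^{-1})\otimes(S_{\nu^-}V^-\otimes{\det}^{-1}).
\]
We conclude because $\Omega_Y^d(\log D)\cong(\det\E^+)^b\otimes(\det\E^-)^a$.
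\end{proof}

\section{Siegel modular forms}\label{Sec:Siegel}
In this section we prove Theorem \ref{Thm:A} and Corollary \ref{Cor:SiegelForms}.

\subsection{Reducing the genus}
The following argument uses the stabilizer of a power of an ordinary elliptic curve, in the manner of Chai and Oort \cite{Cha95}, \cite{CO09}.

\begin{Prop}\label{Prop:Genus}
Let $2\le g'\le g$, and let $\alpha$ be a partition with at most $g'$ rows and $|\alpha|<p$. If $S_\alpha\E\otimes\omega^k$ has a nonzero section on $X_{g,N,\F}$, then it has a nonzero section on $X_{g',N',\F}$ for some $N'$ prime to $p$.
\end{Prop}

\begin{proof}
Let $M$ be the union of the spaces $H^0(X_{g,N,\F},S_\alpha\E\otimes\omega^k)$ over all $N$ prime to $p$. The group $\Sp_{2g}(\mathbb{A}_f^p)$ acts on the tower of the $X_{g,N,\F}$ by prime-to-$p$ quasi-isogenies, and hence acts on $M$. Let $E$ be an ordinary elliptic curve over $\F$ with a full prime-to-$p$ level structure. Let $x$ be the point of the tower given by $E^g$, with the product polarization and the product level structure $\eta$. Let $P=\{f(x):f\in M\}$, a subspace of the fiber of $S_\alpha\E\otimes\omega^k$ at $x$.

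By Chai's theorem \cite{Cha95}, see also \cite[\S9]{CO09}, the $\Sp_{2g}(\mathbb{A}_f^p)$-orbit of an ordinary point has Zariski dense image in every $X_{g,N,\F}$. Since $M\ne0$, it follows that $P\ne0$.

Put $R=\operatorname{End}(E)\otimes\Z_{(p)}$, so that $R\otimes\Z_p\cong\Z_p\times\Z_p$. An element $u$ of the unitary group $\operatorname{U}_g(R)$ is a prime-to-$p$ quasi-isogeny of $E^g$ preserving the polarization. Therefore $u\circ\eta=\eta\circ\gamma$ for some $\gamma\in\Sp_{2g}(\mathbb{A}_f^p)$. The element $\gamma$ fixes $x$, and its action on the fiber of $\E$ at $x$ is induced by $u$. So $P$ is stable under $\operatorname{U}_g(R)$. The unitary group becomes $\GL_g$ over $\Z_p$, and it satisfies weak approximation because it is a rational variety. Hence $\operatorname{U}_g(R)$ acts on $\E_x\cong\F^g$ through the whole group $\GL_g(\F_p)$. By \S\ref{sss:reps}, the subspace $P$ is the entire fiber.

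Consider the morphism of towers $\iota\colon B\mapsto B\times E^{g-g'}$ from genus $g'$ to genus $g$. The Hodge bundle in genus $g'$ is a direct summand of $\iota^*\E$ with trivial complement. This gives a surjection
\[
\iota^*(S_\alpha\E\otimes\omega^k)\longrightarrow S_\alpha\E\otimes\omega^k ,
\]
whose target is nonzero because $\alpha$ has at most $g'$ rows. We may therefore choose $f\in M$ such that $f(x)$ has nonzero image. The image of $\iota^*f$ is a section in genus $g'$ that does not vanish at $E^{g'}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
(1)$\Rightarrow$(3). If $c_1=0$, then $\omega^k$ has a nonzero section on $Y$ by Koecher's principle. Since $\omega$ is nef and big, this forces $k\ge0$.

Now let $c_1\ge1$. Let $\mu$ be the partition obtained by deleting the first two columns of $\alpha$, and put $m=|\mu|=\sum_{j\ge3}c_j$. By \eqref{eq:bound},
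\[
|\alpha|\le2c_1+m\le\binom{c_1+2}{2}+m<p .
\]
By Proposition \ref{Prop:Genus} we may assume that $g=c_1+1$. Then $d=\binom{c_1+2}{2}$, and \eqref{eq:bound} says that $d+m<p$. After raising the level, we may also assume that $N_1\mid N$.

By Koecher's principle, $S_\alpha\E\otimes\Theta^{2k}$ has a nonzero section on $Y$. The partition $\nu=\mu+(2^{c_1})$ is obtained by adding $c_1-c_2$ boxes to the second column of $\alpha$. So Corollary \ref{Cor:Box} gives a nonzero section of
\[
S_\nu\E\otimes\Theta^{2k+c_1-c_2}\cong(S_\nu\E\otimes\omega^{g-1})\otimes\Theta^{-(c_1+c_2-2k)} .
\]
By Lemma \ref{Lem:Kernel}(1), this is a nonzero section of $\cK_m\otimes\Theta^{-(c_1+c_2-2k)}$. Proposition \ref{Prop:KAN} now shows that $c_1+c_2-2k\le0$.

(3)$\Rightarrow$(2). This is classical. If $k=0$, then $\lambda=0$ and we take a constant. Let $k\ge1$. By \cite{KV78}, the inequality $c_1+c_2\le2k$ implies that there is a nonzero $\GL_g$-equivariant pluriharmonic polynomial map $P$ from the space of complex $g\times2k$ matrices to $S_\alpha\C^g$. Choose an integral matrix $x_0$ with $P(x_0)\ne0$. Choose a power $n$ of $2$ that is greater than twice the absolute value of every entry of $x_0$. The theta series
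\[
\sum_{x\equiv x_0\bmod n}P(x)\exp\bigl(\pi i\tr({}^tx\tau x)\bigr)
\]
is a modular form of weight $\lambda$ whose level is a power of $2$, see \cite[Chapter II]{Fre91}. The matrix $x_0$ is the unique element of least norm in its congruence class. So $P(x_0)$ is a Fourier coefficient, and the series is nonzero.

(2)$\Rightarrow$(1). By Koecher's principle and flat base change, the finite free $W$-module $H^0(\Xb,S_\alpha\E\otimes\omega^k)$ is nonzero. Its reduction modulo $p$ injects into $M_\lambda(N,\F)$.
\end{proof}

\subsection{Differential forms}

\begin{proof}[Proof of Corollary \ref{Cor:SiegelForms}]
Since $2i<p$, the representation $\bigwedge^i\Sym^2V$ decomposes as in characteristic zero, see \cite[Chapter VI]{FC90}. Its constituents are indexed by the subsets $I\subset\{1,\dots,g\}$ with sum $i$. The weight $\lambda$ attached to $I$ is determined by
\[
\{\lambda_1-1,\dots,\lambda_g-g\}=I\cup\{-j:1\le j\le g,\ j\notin I\}.
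\]

We first check \eqref{eq:bound} for these weights. They have $2i$ boxes, and at most $i$ nonzero rows by Pieri's rule. So $c_1\le i$. If $c_2=0$, the right-hand side of \eqref{eq:bound} is at most $\binom{i+2}{2}\le i(i+5)/2$. Otherwise it is at most
\[
\binom{c_1+2}{2}+2i-c_1-1\le\binom{i+2}{2}+i-1=\frac{i(i+5)}{2}.
\]

It remains to decide when \eqref{eq:unitary} holds. If $I=\{g-r+1,\dots,g\}$, then $i=rg-r(r-1)/2$. In this case $c_1=c_2=k=r$ if $r<g$, while $c_1=0$ and $k=g+1$ if $r=g$. So \eqref{eq:unitary} holds. Suppose that $I$ is not of this form. The largest integer in $\{1,\dots,g\}$ outside $I$ is $g-k$, so $I$ strictly contains $\{g-k+1,\dots,g\}$. It therefore has at least $k+1$ elements, which means that $\lambda_{k+1}\ge k+2$. Hence $c_1\ge c_2\ge k+1$, and \eqref{eq:unitary} fails.
\end{proof}

\section{Unitary Shimura varieties}\label{Sec:Unitary}
In this section we prove Theorem \ref{Thm:B} and Corollary \ref{Cor:UnitaryForms}.

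\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
Let $\mu^+$ and $\mu^-$ be obtained by deleting the first columns of $\alpha$ and $\beta$. Then $m=|\mu^+|+|\mu^-|$ equals $|\alpha|+|\beta|-s-t$, so $d+m<p$. After pulling back to a connected component at higher level, we may assume that $N_1\mid N$. The given section extends to $Y$ by Koecher's principle.

The partitions $\nu^+$ and $\nu^-$ of Lemma \ref{Lem:Kernel}(2) are obtained by adding $a-1-s$ boxes to $\alpha$ and $b-1-t$ boxes to $\beta$. Applying Corollary \ref{Cor:Box} to $\E^+$ and then to $\E^-$, we obtain a nonzero section of
\[
S_{\nu^+}\E^+\otimes S_{\nu^-}\E^-\otimes(\det\E^+)^{k_+}\otimes(\det\E^-)^{k_-}\otimes\Theta^{a+b-2-s-t}.
\]
By Lemma \ref{Lem:Kernel}(2), this bundle is contained in $\cK_m\otimes L^{-1}$, where
\[
L=(\det\E^+)^{b-1-k_+}\otimes(\det\E^-)^{a-1-k_-}\otimes\Theta^{s+t+2-a-b}.
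\]
Lemma \ref{Lem:Numerical} gives $L\equiv\frac12(s+t-k_+-k_-)\,\omega$. So $s+t\le k_++k_-$ by Proposition \ref{Prop:KAN}.
\end{proof}

\begin{Rem}
Equality does occur. By Corollary \ref{Cor:Box}, the bundle $\bigwedge^s\E^+\otimes\bigwedge^t\E^-\otimes\Theta^{s+t}$ has nonzero sections. If $K$ is imaginary quadratic and $s+t$ is even, this is the bundle of Theorem \ref{Thm:B} with $k_+=k_-=(s+t)/2$.
\end{Rem}

\subsection{Differential forms}

\begin{proof}[Proof of Corollary \ref{Cor:UnitaryForms}]
Since $i<p$, the Cauchy formula gives
\[
\Omega^i\cong\bigoplus_\nu S_\nu\E^+\otimes S_{\nu'}\E^- .
\]
Here $\nu$ runs over the partitions of $i$ with at most $a$ rows and $b$ columns, and $\nu'$ is the transpose. Suppose that the summand indexed by $\nu$ has a nonzero section. If $\nu$ is the full rectangle, then $i=ab$ and we are done.

Otherwise, write the summand as in Theorem \ref{Thm:B}, whose hypothesis holds because $|\alpha|+|\beta|\le2i$. Then $k_+=\nu_a<b$ is the number of columns of $\nu$ of length $a$, and $k_-$ is the number of rows of length $b$. Moreover, $s$ is the number of rows of length greater than $k_+$, so $s\ge k_-$. Symmetrically, $t\ge k_+$. Theorem \ref{Thm:B} therefore forces $s=k_-$. This means that every row of $\nu$ has length $b$ or $k_+$, so that $i=ab-(a-k_-)(b-k_+)$.
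\end{proof}

\section{Small primes}\label{Sec:Small}
We end by showing that any bound on $p$ in Theorem \ref{Thm:A} must grow with both the rows and the columns of $\alpha$.

\subsection{Long rows}

\begin{Eg}\label{Eg:Hasse}
Let $g=2$. The Verschiebung gives a map $\E\to\E^{(p)}\subset\Sym^p\E$. Since $\E^\vee\cong\E\otimes\omega^{-1}$, we obtain a section of $\Sym^{p+1}\E\otimes\omega^{-1}$. At an ordinary point it equals $xy^p-x^py$ in a suitable basis, so it is nonzero. This is one of the partial Hasse invariants, see \cite{GK22a}. Thus the conclusion of Theorem \ref{Thm:A} fails for $\alpha=(p+1)$, whereas the theorem applies to $\alpha=(j)$ for $2\le j\le p-2$.
\end{Eg}

\subsection{Long columns}

\subsubsection{}
Let $1\le j\le g$ and $\alpha=(2^j)$. For a symmetric $g\times g$ matrix $T$, the $j\times j$ minors of $T$ form an element of $\bigwedge^j\C^g\otimes\bigwedge^j\C^g$. We write $T^{[j]}$ for its image in $S_\alpha\C^g$. Let $\partial^{[j]}$ be the differential operator with constant coefficients on $\HH_g$ such that
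\[
\partial^{[j]}q^T=T^{[j]}q^T,\qquad q^T=\exp(2\pi i\tr T\tau).
\]
This operator intertwines the action of the metaplectic group in scalar weight $(j-1)/2$ with its action in weight $S_\alpha\otimes\det^{(j-1)/2}$, see \cite[Kapitel III, \S6]{Fre83}. Operators of this kind were studied modulo $p$ by B\"ocherer and Nagaoka \cite{BN07}, whose construction raises the weight by an additional $p-1$. We will use a weight in which this increase can be avoided.

\begin{proof}[Proof of Theorem \ref{Thm:C}]
Take $j=p+1$, so that $\lambda$ corresponds to $\alpha=(2^j)$ and $k=p$. Let $N$ be a power of $2$ divisible by $N_0$, and let $e_1,\dots,e_g$ be the standard basis of $\Z^g$. In the notation of \S\ref{sss:classical}, the product
\[
f=\vartheta_0(\tau,0)^{p-1}\prod_{i=1}^{p+1}\vartheta_{e_i}(\tau,0)
\]
is a scalar modular form of weight $p$ and level $N$ with integral Fourier coefficients. Its unique term of least trace is $q^{T_0}$, where $T_0$ is diagonal with first $j$ entries $1/8$ and the others $0$. The vector $T_0^{[j]}$ is $8^{-j}$ times the standard highest weight vector. So the series $\partial^{[j]}f$, which has $p$-integral coefficients, is nonzero modulo $p$.

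Let $h\in H^0(\Xb,\omega)$ be nonzero modulo $p$. Away from the zeros of $h$, the function $fh^{-p/2}$ transforms locally in weight $p/2=(j-1)/2$. Hence
\[
F_h=h^{j+p/2}\,\partial^{[j]}\bigl(fh^{-p/2}\bigr),
\]
which does not depend on the choice of the square root of $h$, transforms as a section of $S_\alpha\E\otimes\omega^{p+j}$. By the Leibniz rule,
\[
F_h=h^j\,\partial^{[j]}f+p\,G_h,
\]
where the coordinates of $G_h$ are polynomials over $\Z[1/2]$ in $f$, $h$ and their derivatives with respect to the entries of $2\pi i\tau$. Indeed, every term in which $h^{-p/2}$ is differentiated acquires a factor $p/2$. So $F_h$ is holomorphic and has Fourier coefficients in $S_\alpha W^g$. By the $q$-expansion principle \cite[Chapter V]{FC90}, it is a section over $W$.

The rational section $F_h/h^j$ of $S_\alpha\E\otimes\omega^p$ on $X_{g,N,\F}$ is regular where $h$ is invertible. It has $q$-expansion $\partial^{[j]}f$ modulo $p$, so it is nonzero and independent of $h$. By Proposition \ref{Prop:Theta}, the sections of $\omega\cong\Theta^2$ over $W$ have no common zero on $X_{g,N,\F}$. Hence $F_h/h^j$ is a nonzero element of $M_\lambda(N,\F)$.
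\end{proof}

\end{document}
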